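\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\title{On roots of unity and the geometric nature of\\ the odd Morita--Mumford--Miller classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\maketitle

\begin{abstract}
Church--Farb--Thibault proved that the odd Morita--Mumford--Miller (MMM) numbers of a surface bundle are cobordism invariants of its total space. We give a proof that needs neither their identity for the Newton polynomials nor the Chern character. We multiply together the values of the Pontryagin polynomial at the vertices of a regular polygon, and the contribution of the base disappears by rotational symmetry. This gives their explicit formula in closed form. The same argument proves their theorem on holomorphic fibrations.
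\end{abstract}

\section{Introduction}
The aim of this note is to show that the main theorem of Church--Farb--Thibault \cite{CFT} follows from the Whitney product formula and the factorization of $1+t^n$.

\para{Notational convention} Manifolds and bundles are smooth and oriented, fibers and bases are closed, and diffeomorphisms and cobordisms respect orientations. We write $p_k(X)$ for the $k$th Pontryagin class of $TX$, and $\int_X$ for evaluation of the top-degree part of a class on $[X]$. Cohomology has complex coefficients, which loses no information about characteristic numbers.

\para{Morita--Mumford--Miller numbers} Let $\Sigma\to E\overset{\pi}{\longrightarrow}M$ be a surface bundle, and let $e\in H^2(E)$ be the Euler class of the oriented $2$--plane bundle $T\pi=\ker d\pi$. Integrating $e^{i+1}$ along the fiber gives the \emph{MMM class} $e_i\in H^{2i}(M)$. When $\dim M=2i$ we obtain the integer
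\[e_i^\#(E\to M)=\int_M e_i=\int_E e^{i+1}.\]
One manifold can fiber in several ways, with different fibers and bases. This motivates the following notion from \cite{CFT}.

\begin{definition}[\textbf{Geometric MMM class}]
We call $e_i$ \emph{geometric} if any two surface bundles over $2i$--manifolds with diffeomorphic total spaces have the same value of $e_i^\#$. We call it \emph{geometric with respect to cobordism} if this holds whenever the total spaces are cobordant.
\end{definition}

\begin{theorem}[\textbf{Odd MMM classes are geometric} \cite{CFT}]
\label{theorem:geometric}
The classes $e_1,e_3,e_5,\ldots$ are geometric with respect to cobordism, and hence geometric.
\end{theorem}

\para{Fibered 8--manifolds} The idea of our proof can be seen for a bundle $\Sigma\to E^8\to M^6$. The Whitney formula says that for every $z\in\C$,
\[1+zp_1(E)+z^2p_2(E)=(1+ze^2)\cdot\pi^*\big(1+zp_1(M)\big).\]
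Multiply the two equations given by $z=\pm\sqrt{-1}$. The fiber contributes $1+e^4$. The base contributes $1+p_1(M)^2$, which is $1$ on a $6$--manifold. We get $p_1(E)^2-2p_2(E)=e^4$, and so $e_3^\#$ does not depend on the fibering.

\para{A product formula} In general, fix $n\geq1$ and factor
\begin{equation}
\label{eq:factor}
1+t^n=(1+\zeta_1t)\cdots(1+\zeta_nt).
\end{equation}
Thus $\zeta_1,\ldots,\zeta_n$ are the $n$ complex solutions of $\zeta^n=(-1)^{n-1}$. We deduce Theorem~\ref{theorem:geometric} from the following formula.

\begin{theorem}[\textbf{Product formula for odd MMM numbers}]
\label{theorem:product}
Every surface bundle $\Sigma\to E^{4n}\to M^{4n-2}$ satisfies
\begin{equation}
\label{eq:product}
e_{2n-1}^\#(E\to M)=\int_E\ \prod_{j=1}^n\big(1+\zeta_jp_1(E)+\zeta_j^2p_2(E)+\cdots+\zeta_j^np_n(E)\big).
\end{equation}
\end{theorem}

The top-degree part of the integrand is exactly the integer polynomial found in \cite{CFT}, namely the $n$th Newton polynomial. We check this in \S\ref{section:newton}, although the proofs of the theorems do not depend on it.

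\para{Complex fibrations} Using Chern classes in place of Pontryagin classes, we also recover the complex form of the theorem, which has no restriction on parity.

\begin{theorem}[\textbf{All MMM classes are geometric for complex cobordism} \cite{CFT}]
\label{theorem:complex}
Let $X\to Y$ be a holomorphic submersion of closed complex manifolds, of complex dimensions $n+1$ and $n\geq 1$. Then $e_n^\#(X\to Y)$ is determined by the complex cobordism class of $X$.
\end{theorem}

\para{Earlier proofs} The two earlier proofs known to us start from the splitting $TE\cong T\pi\oplus\pi^*TM$, as ours does. Both then rely on a further result: that a certain polynomial in the Pontryagin classes converts the Whitney product into a sum. Church--Farb--Thibault define this polynomial by a recursion and prove the required identity by induction. They remark that the Chern character could be used instead, and Church--Crossley--Giansiracusa \cite[\S1.2]{CCG} carry this out. That deduction takes only a few lines, because the further result is supplied by the construction and additivity of the Chern character. These in turn are established using the splitting principle and symmetric functions (see \cite[\S16]{MS}), or using formal logarithms.

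Our proof is simpler in that it has no such step. We never construct an additive class, and we use no recursion, symmetric functions or power series. The facts that we quote are all used in both earlier proofs. The only thing we add to them is that a rotation permutes the $\zeta_j$.

\para{Sources of the method} The use of the splitting and of the inequality $\dim M<4n$ comes from \cite{CFT}. Multiplying the rotations of a polynomial is the classical root-powering device of Dandelin, Lobachevsky and Graeffe (see \cite{Ho,GHL}). In the language of Hirzebruch \cite[\S1]{Hi}, the product in \eqref{eq:product} is the multiplicative sequence belonging to $1+t^n$, and factoring the defining series is also a device of his. Our contribution is the observation that this product is trivial on the base by symmetry, and so proves the theorem directly. We have not found this argument in the literature.

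\para{Outline of paper} Section~\ref{section:proofs} contains the proofs of the three theorems and the comparison with the Newton polynomials. Section~\ref{section:variations} treats fibers of other dimensions.

\section{Geometric classes from roots of unity}
\label{section:proofs}
Besides the naturality of the Pontryagin classes, we quote three facts from \cite{MS}.
\begin{itemize}
\item[(A)] The total Pontryagin class satisfies $p(V\oplus W)=p(V)p(W)$ modulo $2$--torsion, and so exactly with our coefficients \cite[Theorem 15.3]{MS}.
\item[(B)] An oriented $2$--plane bundle with Euler class $e$ has total Pontryagin class $1+e^2$ \cite[Corollary 15.8]{MS}.
\item[(C)] Cobordant closed manifolds have the same Pontryagin numbers \cite[\S17]{MS}.
\end{itemize}

\subsection{Odd MMM numbers are cobordism invariants}
\label{section:main}

\begin{proof}[Proof of Theorems~\ref{theorem:geometric} and \ref{theorem:product}]
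For a manifold $X$ and $z\in\C$, set $P_X(z)=\sum_{k\geq0}z^kp_k(X)$. Since $TE\cong T\pi\oplus\pi^*TM$, facts (A) and (B) give
\[P_E(z)=(1+ze^2)\cdot\pi^*P_M(z).\]
Multiply these equations for $z=\zeta_1,\ldots,\zeta_n$. All the classes have even degree and so commute, and \eqref{eq:factor} gives
\begin{equation}
\label{eq:multiply}
\prod_{j=1}^nP_E(\zeta_j)=(1+e^{2n})\cdot\pi^*\prod_{j=1}^nP_M(\zeta_j).
\end{equation}
Since $\dim M<4n$, we can write
\[\prod_{j=1}^nP_M(\zeta_j)=1+u_1+\cdots+u_{n-1}\qquad\text{with }u_k\in H^{4k}(M).\]
Let $\omega$ be a primitive $n$th root of unity, and replace every $\zeta_j$ in this product by $\omega\zeta_j$. This multiplies $u_k$ by $\omega^k$, since $u_k$ is homogeneous of degree $k$ in the $\zeta_j$. But it only permutes the factors, so $\omega^ku_k=u_k$. For $0<k<n$ we have $\omega^k\neq1$, and therefore $u_k=0$.

The right side of \eqref{eq:multiply} is thus $1+e^{2n}$, and integrating over $E$ gives \eqref{eq:product}. This expresses $e_{2n-1}^\#(E\to M)$ as a linear combination of Pontryagin numbers of $E$, with coefficients depending only on $n$. Theorem~\ref{theorem:geometric} now follows from (C).
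\end{proof}

\subsection{Recovering the Newton polynomials}
\label{section:newton}
Give the variable $x_k$ degree $k$, and let $F_n(x_1,\ldots,x_n)$ be the degree $n$ part of
\begin{equation}
\label{eq:universal}
\prod_{j=1}^n\big(1+\zeta_jx_1+\cdots+\zeta_j^nx_n\big).
\end{equation}
We have just shown that $e^{2n}=F_n(p_1(E),\ldots,p_n(E))$. The coefficients of $F_n$ lie in $\Z$: they are algebraic integers, and they are rational because Galois conjugation permutes the $\zeta_j$.

The formula in \cite{CFT} is stated in terms of the \emph{Newton polynomial} $f_n$. This is the unique polynomial with $f_n(\sigma_1,\ldots,\sigma_n)=y_1^n+\cdots+y_n^n$, where $\sigma_k$ is the $k$th elementary symmetric function of $y_1,\ldots,y_n$. The two formulas agree term by term.

\begin{proposition}
For all $n\geq1$ we have $F_n=f_n$.
\end{proposition}
\begin{proof}
Substituting $x_k=\sigma_k$ in \eqref{eq:universal} gives $\prod_j\prod_i(1+\zeta_jy_i)$. By \eqref{eq:factor} this equals $\prod_i(1+y_i^n)$, whose degree $n$ part is $\sum_iy_i^n$.
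\end{proof}

\subsection{All MMM numbers are complex cobordism invariants}

\begin{proof}[Proof of Theorem~\ref{theorem:complex}]
Factor $1+t^{n+1}=\prod_{j=1}^{n+1}(1+\xi_jt)$. Set $C_X(z)=\sum_{k\geq 0}z^kc_k(TX)$, and define $C_Y(z)$ likewise. We have $TX\cong T\pi\oplus\pi^*TY$ as smooth complex vector bundles, and the line bundle $T\pi$ has total Chern class $1+e$. The Whitney formula for Chern classes gives $C_X(z)=(1+ze)\cdot\pi^*C_Y(z)$, so
\[\prod_{j=1}^{n+1}C_X(\xi_j)=(1+e^{n+1})\cdot\pi^*\prod_{j=1}^{n+1}C_Y(\xi_j).\]
The last product has the form $1+v_1+\cdots+v_n$ with $v_k\in H^{2k}(Y)$. Multiplying every $\xi_j$ by a primitive $(n+1)$st root of unity $\omega$ permutes its factors and multiplies $v_k$ by $\omega^k\neq1$. Hence each $v_k$ is zero, and
\[e_n^\#(X\to Y)=\int_X\ \prod_{j=1}^{n+1}C_X(\xi_j).\]
The right side is a linear combination of Chern numbers of $X$, with coefficients depending only on $n$. Chern numbers are complex cobordism invariants \cite{St}, which proves the theorem.
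\end{proof}

\section{Variations on the product formula}
\label{section:variations}
The symmetry argument in \S\ref{section:main} used nothing about $M$ except that $\dim M<4n$. So let $\pi\colon E^{4n}\to M$ be a bundle with fibers of any positive dimension. Replacing $1+ze^2$ by $\sum_kz^kp_k(T\pi)$ in that proof gives
\[\int_EF_n\big(p_1(T\pi),\ldots,p_n(T\pi)\big)=\int_EF_n\big(p_1(E),\ldots,p_n(E)\big).\]
The left side is a generalized MMM number of the bundle, and the right side is a cobordism invariant of $E$. This recovers the family of examples in \cite[\S1.2]{CCG}.

Our argument does not address the converse problem of finding all the generalized MMM numbers that are cobordism invariants of the total space. That problem is solved in \cite{CCG}, and Galatius--Randal-Williams \cite{GRW} treat the version in which the cobordism classes of the base and fiber are also given.

\begin{thebibliography}{GRW}
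\small

\bibitem[CCG]{CCG}
T. Church, M. Crossley and J. Giansiracusa, Invariance properties of Miller--Morita--Mumford characteristic numbers of fibre bundles, \emph{Q. J. Math.} 64 (2013), 729--746. arXiv:1112.4961.

\bibitem[CFT]{CFT}
T. Church, B. Farb and M. Thibault, On the geometric nature of characteristic classes of surface bundles, \emph{J. Topol.} 5 (2012), 575--592. arXiv:1103.0218.

\bibitem[GRW]{GRW}
S. Galatius and O. Randal-Williams, Detecting and realising characteristic classes of manifold bundles, arXiv:1304.5571.

\bibitem[GHL]{GHL}
B. Grenet, J. van der Hoeven and G. Lecerf, Deterministic root finding over finite fields using Graeffe transforms, \emph{Appl. Algebra Engrg. Comm. Comput.} 27 (2016), 237--257.

\bibitem[Hi]{Hi}
F. Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem[Ho]{Ho}
A. S. Householder, Dandelin, Loba\v{c}evski\u{\i}, or Graeffe?, \emph{Amer. Math. Monthly} 66 (1959), 464--466.

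\bibitem[MS]{MS}
J. Milnor and J. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[St]{St}
R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\end{thebibliography}

\end{document}
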